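\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HQ}{\mathbb{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\din}{in}
\DeclareMathOperator{\dout}{out}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{prob}{Problem}
\newtheorem{open}{Open Problem}

\begin{document}

\begin{frontmatter}
\title{On Freeness of Quaternions and Single-Qubit Gates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that it is undecidable whether a finite set of $2\times2$ unitary
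matrices with algebraic entries freely generates a semigroup. The same holds for
quaternions and for rotations of three-dimensional space, even when all entries
lie in one fixed number field and all generators but one are fixed. It follows
that freeness is decidable in a compact matrix group exactly when its identity
component is abelian. It also follows that injectivity and ambiguity of
measure-once quantum finite automata with algebraic amplitudes are undecidable
with two states. The proof simulates a Collatz-type map in a quaternion group
acting on two Bruhat--Tits trees, where each tree is used in turn to certify
that a step observed in the other was exact.
\end{abstract}

\begin{keyword}
Matrix freeness; quaternions; quantum finite automata; undecidability;
Bruhat--Tits trees.
\end{keyword}
\end{frontmatter}

\section{Introduction}

A measure-once quantum finite automaton (QFA), in the sense of Moore and
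Crutchfield \cite{MC}, starts from a unit vector $u$, applies a unitary matrix
$X_a$ for each input letter $a$, and ends with a projection $P$. It accepts the
word $w=w_1\cdots w_k$ with probability
\[
\mathcal Q(w)=\|PX_{w_k}\cdots X_{w_1}u\|^2.
\]
Bell and Hirvensalo \cite{BH} proved that injectivity of this function is
undecidable for automata with $8$ states. The source of their result is the
\emph{freeness problem}: given finitely many matrices, do different sequences of
them always have different products? For unitary matrices, this asks whether two
different circuits over a given set of gates can implement the same operation.

Freeness is undecidable for $3\times3$ matrices over the natural numbers
\cite{KBS}, even upper-triangular ones \cite{CHK}; see \cite{CN} for a survey.
Bell and Potapov \cite{BP} proved it undecidable for $2\times2$ matrices whose
entries are quaternions. These proofs, like that of \cite{BH}, store a pair of
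independent words in a matrix and then reduce from a form of Post's
correspondence problem. This approach stops short of dimension two, because the
direct product of two free semigroups of rank two does not embed into the complex
$2\times2$ matrices \cite{CHK}. In particular it does not reach single
quaternions, or rotations of three-dimensional space, whose decision problems
were left open in \cite{BP}.

There has been recent progress on related questions. Yang and Zhang \cite{YZ}
showed that free generation of a \emph{group} is undecidable for two integer
matrices of a fixed dimension. Closest to the present work, Quartz, Shevchenko,
De~Sterck and Liu \cite{QSDL} proved that mortality is undecidable for
$2\times2$ integer matrices. They keep a counter in a rational point of the
projective line and update it with the help of unipotent matrices. A compact
group has no nontrivial unipotent elements, and we know of no earlier
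undecidability result for the freeness of $2\times2$ unitary matrices.

Our main result is the following.

\begin{theorem}\label{main}
There are a totally real number field $K$ and nonzero quaternions
$Y_1,\ldots,Y_k,A,B$ over $K$ such that the set of $n\geq1$ for which
\[
\{Y_1,\ldots,Y_k,\;A(1+2\qi+2\qj+2\qk)^nB\}
\]
is free is $\Pi^0_1$-complete, and hence undecidable. The same holds for the
corresponding rotations in $\SO(3,K)$ and for the corresponding matrices in
$\SU(2)$.
\end{theorem}

This determines the compact matrix groups with a decidable freeness problem
(Theorem~\ref{compact}). It also lowers the number of states in \cite{BH} from
eight to two, which is the least possible (Theorem~\ref{qfa}). We stress that our
matrices are algebraic, whereas those of \cite{BH} are rational. Our argument
needs $K\neq\Q$, and we do not settle the case of rational quaternions.

The idea is as follows. Let $n_1,n_2,\ldots$ be the orbit of a Collatz-type map
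$\varphi$. We attach a quaternion $C_j$ to the number $n_j$, and give finitely
many generators which can produce each product $C_jC_{j+1}$. A single $C_j$ is
available only for the input and for the halting values. If the orbit halts, say
at an odd index $J$, we obtain the relation
\[
C_1(C_2C_3)\cdots(C_{J-1}C_J)=(C_1C_2)\cdots(C_{J-2}C_{J-1})C_J.
\]
The work lies in excluding all relations when the orbit does not halt. Classical
freeness proofs for rotations, such as \cite{Sw}, examine products at one prime.
We use two primes alternately. At one of them, any relation forces a certain
factor to be long. At the other, this long factor forces two quaternions to
commute modulo such a high prime power that they commute exactly.

Several ingredients are borrowed. The undecidable problem is Conway's \cite{Co}.
The group of Lemma~\ref{lattice} is that of Mozes \cite{Mo}, built from the
generators of Lubotzky, Phillips and Sarnak \cite{LPS}. Enforcing a finite control
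by multiplying each label by markers for its two states is a known device, used
for instance in \cite{LS,QSDL}.

\section{Notation}

For an alphabet $\Sigma$, we write $\Sigma^*$ for the set of words over $\Sigma$.
A finite subset $\mathcal G$ of a group is \emph{free} if each element of the
semigroup generated by $\mathcal G$ has only one factorization over $\mathcal G$.
Throughout, $\ell$ is one of the primes $13$ and $17$, and $\ell'$ is the other.

\subsection*{Quaternions}

For a field $K\subseteq\R$, let $\HQ(K)$ be the algebra of quaternions
$q=a+b\qi+c\qj+d\qk$ with $a,b,c,d\in K$. We write $\overline q$ for the conjugate
and $N(q)=q\overline q=a^2+b^2+c^2+d^2$ for the norm. Quaternions with
$a,b,c,d\in\Z$ are called \emph{integer} quaternions. Conjugation on pure
quaternions embeds the group
\[
G=\HQ(K)^\times/K^\times
\]
into $\SO(3,K)$. The real quaternions of norm $1$ form the group $\SU(2)$, and the
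matrix corresponding to $q\neq0$ is $q/\sqrt{N(q)}$.

Since $\ell$ is odd, the ring of quaternions with coefficients in the $\ell$-adic
integers $\Z_\ell$ is isomorphic to the matrix ring $\Z_\ell^{2\times2}$. We fix
such an isomorphism. It sends the norm to the determinant.

\subsection*{Trees}

Let $L$ be a finite extension of $\Q_\ell$, with valuation $v$ normalized by
$v(\ell)=1$, ring of integers $\OO$ and residue field $\F$. A matrix or vector $g$
over $\OO$ is \emph{primitive} if its reduction $\widetilde g$ over $\F$ is
nonzero. The group $\PGL_2(L)$ acts by isometries on its Bruhat--Tits tree $\T$,
in which we give each edge length equal to the valuation of a uniformizer. We use
the following standard facts \cite[Chapter II, \S1]{Se}.

\begin{enumerate}
\item[(T1)] There is a vertex $o$ with stabilizer $\PGL_2(\OO)$. For a primitive
invertible matrix $g$, the distance $|g|$ from $o$ to $go$ equals $v(\det g)$.
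\item[(T2)] The directions (edges) at $o$ correspond to the lines in $\F^2$, and
$\PGL_2(\OO)$ acts on them by reduction. If $g$ is primitive and $|g|>0$, then
$go$ lies in the direction $\dout(g)=\operatorname{im}\widetilde g$, and
$g^{-1}o$ lies in the direction $\din(g)=\ker\widetilde g$.
\item[(T3)] The infinite rays from $o$ correspond to the lines in $L^2$. The rays
given by primitive vectors $\xi,\eta$ share a segment of length exactly
$v(\det(\xi,\eta))$.
\item[(T4)] If $|g_j|>0$ and $\din(g_j)\neq\dout(g_{j+1})$ for all $j$, then the
geodesic from $o$ to $g_1\cdots g_ko$ passes through $g_1o,\,g_1g_2o,\ldots$ in
this order. Indeed, the path through these points never backtracks.
\end{enumerate}

The \emph{rational subtree} $R$ is the union of the rays given by lines in
$\Q_\ell^2$. It is preserved by $\PGL_2(\Q_\ell)$. It branches only at its points
at integer distance from $o$, which we call \emph{rational vertices}. These form
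the orbit of $o$ under $\PGL_2(\Q_\ell)$, and each has $\ell+1$ rational vertices
at distance $1$.

The \emph{degree} of a direction at $o$ is the degree over $\F_\ell$ of the
corresponding point of the projective line. It is invariant under
$\PGL_2(\Z_\ell)$. Translating by $\PGL_2(\Q_\ell)$ therefore assigns a
well-defined degree to each direction at each rational vertex. The directions of
degree $1$ are those that run along $R$.

\begin{definition}
A vertex $z\notin R$ \emph{exits at $x$ with degree $d$} if the point $x$ of $R$
nearest to $z$ is a rational vertex, and the direction from $x$ to $z$ has
degree $d$.
\end{definition}

In this case the geodesic from $o$ to $z$ leaves $R$ at $x$. Moreover, $gz$ exits
at $gx$ with degree $d$ for every $g\in\PGL_2(\Q_\ell)$.

\section{Quantum Finite Automata and Undecidability}

A $d$-state QFA over $\Sigma$ is a triple
$\mathcal Q=(P,\{X_a\mid a\in\Sigma\},u)$ consisting of an orthogonal projection,
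unitary matrices and a unit vector, all of dimension $d$. We take all entries to
be algebraic numbers. The second and third problems below are those of \cite{BH}.

\begin{prob}[Freeness]
Given a finite set of invertible matrices, is it free?
\end{prob}

\begin{prob}[Injectivity]
Given a QFA, do distinct words always have distinct acceptance probabilities?
\end{prob}

\begin{prob}[Ambiguity]
Given a QFA, are there distinct matrices $X,X'$ in the semigroup generated by the
$X_a$ with $\|PXu\|=\|PX'u\|$?
\end{prob}

We reduce from Conway's language Fractran. A program is a finite list of positive
fractions. One step multiplies the current positive integer by the first fraction
in the list for which the product is an integer. If no fraction applies, the
program halts.

\begin{theorem}[\cite{Co}]\label{conway}
There is a Fractran program whose set $\mathcal H$ of halting inputs is
$\Sigma^0_1$-complete.
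\end{theorem}

We fix such a program and modify it so that its values never drop quickly.

\begin{lemma}\label{collatz}
There are an integer $D\geq1$, a finite set $E$ of positive integers, and a map
$\varphi$ from the positive integers outside $E$ to the positive integers, with
the following properties.
\begin{enumerate}
\item[i)] For each residue $r$ modulo $D$ there are positive integers
$a_r,b_r,c_r$ such that the domain of $\varphi$ meets the class of $r$ in
$\{a_r+kD\mid k\geq0\}$, and $\varphi(a_r+kD)=b_r+kc_r$.
\item[ii)] $\varphi(n)\geq4n/5$ for all $n\notin E$.
\item[iii)] If $n\in\mathcal H$, then the orbit of $n$ reaches $E$. Otherwise the
orbit is infinite and strictly increasing.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D$ be the product of the denominators of the program, and let $p>D$ be a
prime. Which fractions apply to $n$ depends only on $n$ modulo $D$, and does not
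change when $n$ is multiplied by $p$. If $f$ is the first fraction that applies to
$n$, put $\varphi(n)=pfn>n$. If none applies and $n\geq5D$, put $\varphi(n)=n-D$.
The remaining numbers form $E$. Then i) and ii) are immediate. While the program
runs, $\varphi^j(n)$ is $p^j$ times its value after $j$ steps. If it halts, the
orbit then descends within one residue class until it reaches $E$.
\end{proof}

\section{A mapping from computations to quaternions}

\subsection{The number field}

Our finite control will have $\kappa=2+2\cdot D\cdot14\cdot18$ states. Let
$L_\ell$ be obtained by adjoining $\sqrt\ell$ to the unramified extension of
$\Q_\ell$ of degree $(\kappa+2)!$, and let $\T_\ell$ be its tree. Thus $L_\ell$
has elements of valuation $1/2$, and $\T_\ell$ has directions of each degree
$1,\ldots,\kappa+2$ at $o$.

\begin{lemma}\label{field}
There are totally real number fields $K_{13},K_{17}\subset\R$ and embeddings of
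$K=K_{13}K_{17}$ into $L_{13}$ and $L_{17}$ such that, inside $L_\ell$, the field
$K_\ell$ is dense and the field $K_{\ell'}$ lies in $\Q_\ell$.
\end{lemma}

\begin{proof}
Let $h=[L_\ell:\Q_\ell]$. By weak approximation, choose a monic polynomial
$F\in\Q[x]$ of degree $h$ which is close over $\Q_\ell$ to the minimal polynomial
of a generator of $L_\ell$, and close to $(x-1)\cdots(x-h)$ over both $\R$ and
$\Q_{\ell'}$. For a close enough choice, Krasner's lemma gives
$\Q_\ell[x]/(F)\cong L_\ell$, and $F$ splits over $\R$ and over $\Q_{\ell'}$. Let
$K_\ell$ be generated by a root of $F$.

Now take any place of $K$ above $\ell$. The completion of $K$ there is generated
by the completions of $K_\ell$ and $K_{\ell'}$, which are $L_\ell$ and $\Q_\ell$
respectively.
\end{proof}

Through these embeddings, $G=\HQ(K)^\times/K^\times$ acts on both trees. We write
$o$ for both base vertices, and $|g|_\ell$ for the distance from $o$ to $go$ in
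$\T_\ell$.

\subsection{Three kinds of quaternions}

Let $\Gamma\subset G$ be the image of the set of integer quaternions
$a+b\qi+c\qj+d\qk$ with $a$ odd, with $b,c,d$ even, and with norm of the form
$13^x17^y$. This set is closed under products and conjugates, so $\Gamma$ is a
group. It preserves both rational subtrees. By (T1), a representative of
$\gamma\in\Gamma$ in this set that is divisible by neither $13$ nor $17$ has norm
\begin{equation}\label{norm}
13^{|\gamma|_{13}}\,17^{|\gamma|_{17}}.
\end{equation}
We include the short proof of the following known fact.

\begin{lemma}[\cite{Mo}]\label{lattice}
Given a rational vertex $x_\ell$ in each tree $\T_\ell$, there is exactly one
$\gamma\in\Gamma$ with $\gamma o=x_\ell$ in both trees.
\end{lemma}

\begin{proof}
By \eqref{norm}, an element fixing both base vertices is represented by $\pm1$.
This gives uniqueness.

By Jacobi's theorem there are $8(\ell+1)$ integer quaternions of norm $\ell$.
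Each has exactly one odd coordinate, since $\ell\equiv1\pmod4$. Those with $a$ odd
give $\ell+1$ elements of $\Gamma$, which fix $o$ in $\T_{\ell'}$. By uniqueness,
they move $o$ in $\T_\ell$ to all $\ell+1$ rational vertices at distance $1$.
Their products therefore move $o$ to any rational vertex of $\T_\ell$. Choose such
a product $\gamma_1$ with $\gamma_1o=x_{13}$ in $\T_{13}$, and then such a product
$\gamma_2$ with $\gamma_2o=\gamma_1^{-1}x_{17}$ in $\T_{17}$. Take
$\gamma=\gamma_1\gamma_2$.
\end{proof}

Counters will be stored as powers of the two elements
\[
t_{13}=1+2(\qi+\qj+\qk),\qquad t_{17}=3+2(\qi+\qj)
\]
of $\Gamma$. The norm of $t_\ell$ is $\ell$ and its trace is nonzero modulo
$\ell$. Its powers are thus primitive, and for $n\geq0$,
\[
|t_\ell^n|_\ell=n,\qquad |t_\ell^n|_{\ell'}=0.
\]

The second kind consists of two \emph{hinges}. Put $\omega_{13}=\qi+\qj$ and
$\omega_{17}=\qi+\qj+\qk$, so that $\omega_\ell$ commutes with $t_{\ell'}$. We have
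$\omega_{13}^2=-2$, which is not a square modulo $13$, and $\omega_{17}^2=-3$,
which is not a square modulo $17$. The reduction of $\omega_\ell$ at $\ell$
therefore has two conjugate eigenlines of degree $2$.

By Lemma~\ref{field} and weak approximation in $K_\ell$, choose $y_\ell\in K_\ell$
such that $y_\ell-\sqrt{-N(\omega_\ell)}$ has valuation $1/2$ in $L_\ell$, and
$y_\ell\in\ell'\Z_{\ell'}$ in $L_{\ell'}$. Define
\[
m_\ell=y_\ell+\omega_\ell.
\]
Its norm $y_\ell^2+N(\omega_\ell)$ has valuation $1/2$ in $L_\ell$ and is a unit in
$L_{\ell'}$. We obtain three properties.
\begin{enumerate}
\item[(H1)] $m_\ell$ commutes with $t_{\ell'}$.
\item[(H2)] On $\T_{\ell'}$, the element $m_\ell$ acts as an element of
$\PGL_2(\Z_{\ell'})$.
\item[(H3)] In $\T_\ell$ we have $|m_\ell|_\ell=1/2$, and $\din(m_\ell)$ and
$\dout(m_\ell)$ are the two eigenlines of $\widetilde\omega_\ell$. Both have
degree $2$.
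\end{enumerate}

The third kind consists of \emph{markers}. Give the $\kappa$ states $s$ distinct
numbers $d_s\in\{3,\ldots,\kappa+2\}$. For each $s$ choose $\alpha_s\in G$ such
that, in both trees, $|\alpha_s|>0$ and the directions $\din(\alpha_s)$ and
$\dout(\alpha_s)$ have degree $d_s$. By (T2) it suffices to prescribe a reduction
of rank one at each prime. This is possible because $\HQ(K)$ is dense in
$L_{13}^{2\times2}\times L_{17}^{2\times2}$.

The next lemma is the key step. It turns an agreement of finite length in one tree
into an exact identity.

\begin{lemma}\label{hinge}
Let $\delta\in\Gamma$ satisfy $|\delta|_\ell=0$ and $|\delta|_{\ell'}=n\geq1$. Let
$z,z'$ be vertices of $\T_\ell$ which exit at rational vertices, and neither of
which lies in a direction of degree $2$ at $o$. Suppose that $z$ exits at distance
at least $4n/5$ from $o$, and that
\[
m_\ell z=\delta m_\ell z'.
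\]
Then $\delta$ commutes with $m_\ell$.
\end{lemma}

\begin{proof}
Write $m=m_\ell$ and $\omega=\omega_\ell$. By \eqref{norm}, represent $\delta$ by an
integer quaternion of norm at most $17^n$, with pure part $\mathbf b$. Suppose that
\[
\delta\omega-\omega\delta=2\,\mathbf b\times\omega\neq0,
\]
and let $\ell^e$ be the largest power of $\ell$ dividing the integer vector
$\mathbf b\times\omega$. Then
\[
169^e\leq\ell^{2e}\leq N(\mathbf b\times\omega)\leq3\cdot17^n\leq51^n.
\]
Since $51^5<169^4$, we obtain
\begin{equation}\label{small}
e<4n/5.
\end{equation}

Split $\delta$ into its parts commuting and anticommuting with $\omega$, namely
$\frac12(\delta\pm\omega\delta\omega^{-1})$. As $2$ and $\omega$ are invertible
over $\Z_\ell$, this gives
\[
\delta=\tau+\ell^e\beta,\qquad \tau\omega=\omega\tau,\qquad
\beta\omega=-\omega\beta,
\]
with $\tau,\beta\in\Z_\ell^{2\times2}$ and $\widetilde\beta\neq0$. The matrix
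$\widetilde\tau$ preserves each eigenline of $\widetilde\omega$, while
$\widetilde\beta$ maps each into the other. Moreover $\widetilde\beta$ annihilates
neither. It is defined over $\F_\ell$ and the two lines are conjugate, so it would
otherwise annihilate both.

\emph{Case $e=0$.} By (H3) and the hypothesis on directions, both $mz$ and $mz'$ lie
in the direction $\dout(m)$ at $o$. Hence
$\widetilde\delta=\widetilde\tau+\widetilde\beta$ preserves this eigenline. This
contradicts the previous paragraph.

\emph{Case $e\geq1$.} Now $\widetilde\tau=\widetilde\delta$, so $\tau$ is
invertible over $\Z_\ell$. Since $\overline m\beta=\beta m$, we have
\[
m^{-1}\delta m=\tau+\frac{\ell^e}{N(m)}\beta m^2=\tau h,
\]
where
\[
h=1+\epsilon M,\qquad M=\tau^{-1}\beta m^2,\qquad v(\epsilon)=e-\tfrac12>0.
\]
In particular $h$ fixes $o$. By (H3), the reduction $\widetilde M$ has rank one,
and its kernel and image both equal $\din(m)$, which has degree $2$. For every
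primitive $\xi\in\Z_\ell^2$, the vectors $\widetilde\xi$ and
$\widetilde M\widetilde\xi$ are therefore independent, and so
\[
v(\det(\xi,h\xi))=e-\tfrac12.
\]
By (T3), the ray of $R$ given by $\xi$ separates from the ray of $hR$ given by
$h\xi$ at distance $e-\frac12$ from $o$. The subtree $hR$ branches only at integer
distances from $o$. Hence \emph{every} ray of $R$ from $o$ leaves $hR$ at distance
exactly $e-\frac12$.

Consider the geodesic from $o$ to $\tau^{-1}z=hz'$. By \eqref{small} and the
hypothesis on $z$, it stays in $R$ beyond distance $e$. It thus leaves $hR$ at
distance $e-\frac12$. But $z'$ exits at a rational vertex, so the same geodesic
leaves $hR$ at an integer distance. This is a contradiction.

Therefore $\delta$ commutes with $\omega$, and hence with $m$.
\end{proof}

\subsection{The generators}

Fix an input $n_1\notin E$. We define a finite directed graph whose edges, called
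\emph{transitions}, have labels in $G$. There are two \emph{main} states
$s_{13},s_{17}$. There are also \emph{auxiliary} states $(\ell,r,\mathbf x)$, where
$r$ is a residue modulo $D$ and $\mathbf x$ consists of one direction of degree $1$
at $o$ in each tree. This makes $\kappa$ states. If $\gamma\in\Gamma$ moves both
base vertices, then $\din(\gamma)$ and $\dout(\gamma)$, taken in the two trees, are
pairs of this kind. The transitions are as follows.

\begin{itemize}
\item \emph{Opening:} from $s_\ell$ to $(\ell,r,\din(\gamma))$ with label $\gamma$,
for each $\gamma\in\Gamma$ with $|\gamma|_\ell=a_r$ and $|\gamma|_{\ell'}=b_r$.
\item \emph{Continuing:} from $(\ell,r,\mathbf x)$ to $(\ell,r,\din(\gamma))$ with
label $\gamma$, for each $\gamma\in\Gamma$ with $|\gamma|_\ell=D$ and
$|\gamma|_{\ell'}=c_r$ such that $\dout(\gamma)$ differs from $\mathbf x$ in both
trees.
\item \emph{Closing:} from $(\ell,r,\mathbf x)$ to $s_\ell$ with label
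$m_\ell m_{\ell'}$.
\item \emph{Shortcut of exponent $n$:} from $s_\ell$ to $s_{\ell'}$ with label
$t_\ell^nm_\ell$, for each $n\in E$ and both values of $\ell$. There is one further
shortcut, the \emph{input shortcut}, with $\ell=13$ and $n=n_1$.
\end{itemize}

Let $\Sigma$ be the set of transitions. It is finite by \eqref{norm}. For a
transition $a$ from $s$ to $s'$ with label $\lambda(a)$, put
\[
X_a=\alpha_s^{-1}\lambda(a)\alpha_{s'}\in G,
\]
and extend this to a morphism $U\mapsto X_U$ on $\Sigma^*$. A word $U$ need not be a
path in the graph. For any state $s$ we write $[U]_s=\alpha_sX_U$. If $a$ leads from
$s$ to $s'$, then
\[
[aU]_s=\lambda(a)[U]_{s'}.
\]

The \emph{value} of a path is the product of its labels. A \emph{run} is a possibly
empty path consisting of opening and continuing transitions.

\begin{lemma}\label{runs}
A run is determined by its first state and its value. The values of the nonempty
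runs from $s_\ell$ are exactly the $\gamma\in\Gamma$ for which $|\gamma|_\ell$ is in
the domain of $\varphi$ and $|\gamma|_{\ell'}=\varphi(|\gamma|_\ell)$.
\end{lemma}

\begin{proof}
Let a run have value $\gamma$, and let $\gamma_j$ be the product of its first $j$
labels. The condition on continuing transitions allows us to apply (T4) in both
trees. Thus lengths add, and $\gamma_jo$ lies on the geodesic from $o$ to
$\gamma o$.

For a run of $k+1$ transitions from $s_\ell$, the pair
$(|\gamma|_\ell,|\gamma|_{\ell'})$ equals $(a_r+kD,\,b_r+kc_r)$ for some $r$. For a
run of $k$ transitions from $(\ell,r,\mathbf x)$, it equals $(kD,\,kc_r)$. In either
case the first state and $\gamma$ determine $r$ and $k$, and hence the points
$\gamma_jo$ in both trees. By Lemma~\ref{lattice} they determine all $\gamma_j$, and
so the run.

Conversely, suppose $(|\gamma|_\ell,|\gamma|_{\ell'})=(a_r+kD,\,b_r+kc_r)$. For
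$0\leq j\leq k$, take the points at distances $a_r+jD$ and $b_r+jc_r$ on the two
geodesics from $o$ to $\gamma o$. They are rational vertices, so they define an
element $\gamma_{j+1}\in\Gamma$ by Lemma~\ref{lattice}. With $\gamma_0=1$, the
quotients $\gamma_j^{-1}\gamma_{j+1}$ have the required lengths and do not
backtrack. They label a run of value $\gamma$.
\end{proof}

We next show that the beginning of an arbitrary word can be read from the trees,
whatever letters follow it.

\begin{lemma}\label{exits}
Let $s$ be a state and $U\in\Sigma^*$. Let $\rho$ be the longest prefix of $U$ which
is a run from $s$, with value $\gamma$ and last state $s'$. Exactly one of the
following holds.
\begin{enumerate}
\item[(a)] The letter after $\rho$ is the closing transition from $s'$. Then, in
both trees, $[U]_so$ exits at $\gamma o$ with degree $2$.
\item[(b)] The run $\rho$ is empty, $s=s_\ell$, and $U$ begins with a shortcut from
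$s_\ell$, of exponent $n$. Then, in $\T_\ell$, the vertex $[U]_so$ exits at
$t_\ell^no$ with degree $2$.
\item[(c)] There is no letter after $\rho$, or that letter does not start at $s'$.
Then, in both trees, $[U]_so$ exits at $\gamma o$ with degree $d_{s'}\geq3$.
\end{enumerate}
If $s$ is a main state then, in both trees, $[U]_so$ differs from $o$ and lies in a
direction at $o$ whose degree is not $2$.
\end{lemma}

\begin{proof}
The three cases are exclusive and exhaustive by the list of transitions. Expand
$[U]_s$, and delete each pair $\alpha_u\alpha_u^{-1}$ arising where two states
match. What remains is a list of labels, markers and inverse markers, ending in a
marker.

Fix one tree $\T_\ell$. A shortcut from $s_{\ell'}$ has its label in
$\PGL_2(\Z_\ell)$ by (H2). Call such a factor \emph{neutral}. It fixes $o$ and
preserves degrees. Two neutral factors are never adjacent, because such a shortcut
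starts and ends at different states. Every other factor moves $o$, with the
following degrees.
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
factor & degree of $\dout$ & degree of $\din$\\
\hline
opening or continuing label & $1$ & $1$\\
closing label & $2$ & $2$\\
label of a shortcut from $s_\ell$ & $1$ & $2$\\
$\alpha_u$ or $\alpha_u^{-1}$ & $d_u$ & $d_u$\\
\hline
\end{tabular}
\end{center}

Let $f,f'$ be consecutive factors once neutral ones are skipped. We check that there
is no backtracking between them.
\begin{itemize}
\item If just one of them is a label, then one degree is at most $2$ and the other is
at least $3$.
\item If neither is a label, then they are $\alpha_u,\alpha_w^{-1}$ with $u\neq w$,
or they are $\alpha_u^{-1},\alpha_w$ around a neutral shortcut from $u$ to
$w\neq u$. The degrees $d_u,d_w$ differ.
\item If both are labels and $f$ enters a main state, then $f'$ leaves a main state.
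So $\din(f)$ has degree $2$ and $\dout(f')$ has degree $1$.
\item If both are labels and $f$ enters an auxiliary state, then $f'$ follows
immediately. Either $f'$ is closing, and the degrees are $1$ and $2$, or it is
continuing, and $\din(f)\neq\dout(f')$ by definition.
\end{itemize}
By (T4), the geodesic from $o$ to $[U]_so$ is the concatenation of the segments
contributed by the factors. In cases (a) and (c), it runs in $R$ up to $\gamma o$,
and the next factor is the closing label or $\alpha_{s'}$ respectively. In case (b),
it runs in $R$ up to $t_\ell^no$ and then follows $m_\ell$. This gives the stated
exits.

If $s$ is a main state, the first factor which is not neutral is a marker or a label
leaving a main state. The last assertion then follows from the table.
\end{proof}

\section{Freeness for quaternions}

We first show that a halting computation gives a relation.

\begin{lemma}\label{complete}
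If $n_1\in\mathcal H$, then there are nonempty words $U,V$ with $X_U=X_V$ such that
the input shortcut is the first letter of $U$ and occurs nowhere else in $U$ or $V$.
\end{lemma}

\begin{proof}
Let $n_1,\ldots,n_J$ be the orbit, with $n_J\in E$ and $J\geq2$. Let $\ell_j$ be $13$
for odd $j$ and $17$ for even $j$, and put $C_j=t_{\ell_j}^{n_j}m_{\ell_j}$. For
$j<J$ and $\ell=\ell_j$, Lemma~\ref{runs} gives a run from $s_\ell$ of value
$t_\ell^{n_j}t_{\ell'}^{n_{j+1}}$. Appending the closing transition gives a loop
$W_j$ at $s_\ell$. By (H1), its value is
\[
t_\ell^{n_j}t_{\ell'}^{n_{j+1}}m_\ell m_{\ell'}=C_jC_{j+1}.
\]
Let $S_1$ and $S_J$ be the shortcuts with labels $C_1$ and $C_J$. Take
\[
\begin{array}{lll}
U=S_1W_2W_4\cdots W_{J-1}, & V=W_1W_3\cdots W_{J-2}S_J & \text{if $J$ is odd},\\[2pt]
U=S_1W_2W_4\cdots W_{J-2}S_J, & V=W_1W_3\cdots W_{J-1} & \text{if $J$ is even}.
\end{array}
\]
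These two paths have the same first state, the same last state and the same value
$C_1\cdots C_J$. Hence $X_U=X_V$.
\end{proof}

For the converse, we show that every relation has to follow this pattern.

\begin{definition}
Let $n\geq1$. An \emph{$(\ell,n)$-configuration} is a triple $(\delta,U,V)$, with
$\delta\in\Gamma$ and $U,V\in\Sigma^*$, such that $|\delta|_\ell=0$,
$|\delta|_{\ell'}=n$ and
\begin{equation}\label{config}
m_\ell\,[U]_{s_{\ell'}}=\delta\,m_\ell m_{\ell'}\,[V]_{s_\ell}.
\end{equation}
Its \emph{size} is the total number of letters in $U$ and $V$.
\end{definition}

\begin{lemma}\label{start}
The elements $X_a$ for $a\in\Sigma$ are distinct. If $U\mapsto X_U$ is not injective,
then there is a $(13,\varphi(n_1))$-configuration.
\end{lemma}

\begin{proof}
Suppose that $X_U=X_V$ with $U\neq V$. Cancel the longest common prefix. We may
assume that $U$ is nonempty, and we let $s$ be the state at which its first letter
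starts. Apply Lemma~\ref{exits} to both sides of $[U]_s=[V]_s$.

Suppose that both words are in case (a), or both are in case (c). Their exits agree
in both trees, so their initial runs have the same value by Lemma~\ref{lattice}. The
runs are then equal by Lemma~\ref{runs}, and hence empty. In case (a), both words now
begin with the closing transition from $s$, although they have no common prefix. Case
(c) contradicts the choice of $s$.

If both words are in case (b), then their shortcuts have the same exponent and
coincide, which is again impossible. Case (c) cannot be paired with (a) or (b), since
the degrees differ.

After exchanging the words if necessary, $U$ is therefore in case (b) and $V$ is in
case (a), with $s=s_\ell$. In particular $V$ has at least two letters, which proves
the first assertion. For suitable suffixes $U',V'$ we have
\[
t_\ell^nm_\ell[U']_{s_{\ell'}}=\gamma m_\ell m_{\ell'}[V']_{s_\ell},
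\]
where $\gamma$ is the value of a nonempty run from $s_\ell$, and
$\gamma o=t_\ell^no$ in $\T_\ell$. By Lemma~\ref{runs}, $n\notin E$ and
$|\gamma|_{\ell'}=\varphi(n)$. The shortcut is thus the input shortcut, so $\ell=13$
and $n=n_1$. Then $(t_\ell^{-n}\gamma,U',V')$ is the required configuration.
\end{proof}

\begin{lemma}\label{step}
If there is an $(\ell,n)$-configuration and $n\notin E\cup\{n_1\}$, then there is an
$(\ell',\varphi(n))$-configuration of smaller size.
\end{lemma}

\begin{proof}
Let $(\delta,U,V)$ be the given configuration.

We first work in $\T_{\ell'}$. By (H3) and the last assertion of Lemma~\ref{exits},
the vertex $m_{\ell'}[V]_{s_\ell}o$ exits at $o$ with degree $2$. By (H2), the element
$m_\ell^{-1}\delta m_\ell$ acts as an element of $\PGL_2(\Q_{\ell'})$, and $m_\ell$
fixes $o$. Equation \eqref{config} therefore shows that $[U]_{s_{\ell'}}o$ exits with
degree $2$ at the vertex $m_\ell^{-1}\delta o$, whose distance from $o$ is $n$.

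Apply Lemma~\ref{exits} to $U$ and $s_{\ell'}$. The degree excludes case (c). Case (b)
is excluded because no shortcut has exponent $n$. So case (a) holds, and
\begin{equation}\label{block}
[U]_{s_{\ell'}}=\gamma\,m_{\ell'}m_\ell\,[U']_{s_{\ell'}}
\end{equation}
for a proper suffix $U'$ of $U$, where $\gamma o=m_\ell^{-1}\delta o$ in $\T_{\ell'}$.
Thus $|\gamma|_{\ell'}=n$. Lemmas~\ref{runs} and~\ref{collatz} give
\[
|\gamma|_\ell=\varphi(n)\geq4n/5.
\]

We now work in $\T_\ell$. Put $z=[U]_{s_{\ell'}}o$ and $z'=m_{\ell'}[V]_{s_\ell}o$. By
case (a), $z$ exits at $\gamma o$, at distance at least $4n/5$ from $o$. By
Lemma~\ref{exits} and (H2), $z'$ also exits at a rational vertex, and neither $z$ nor
$z'$ lies in a direction of degree $2$ at $o$. Equation \eqref{config} gives
$m_\ell z=\delta m_\ell z'$. By Lemma~\ref{hinge}, $\delta$ commutes with $m_\ell$.

We can therefore cancel $m_\ell$ in \eqref{config}. Together with \eqref{block}, this
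gives
\[
m_{\ell'}[V]_{s_\ell}=(\delta^{-1}\gamma)\,m_{\ell'}m_\ell\,[U']_{s_{\ell'}}.
\]
In $\T_{\ell'}$ we have $\gamma o=m_\ell^{-1}\delta o=\delta m_\ell^{-1}o=\delta o$,
so $|\delta^{-1}\gamma|_{\ell'}=0$. In $\T_\ell$ the element $\delta$ fixes $o$, so
$|\delta^{-1}\gamma|_\ell=\varphi(n)$. Hence $(\delta^{-1}\gamma,V,U')$ is an
$(\ell',\varphi(n))$-configuration, and its size is smaller.
\end{proof}

\begin{lemma}\label{sound}
If $n_1\notin\mathcal H$, then $U\mapsto X_U$ is injective on $\Sigma^*$.
\end{lemma}

\begin{proof}
By Lemma~\ref{collatz}, all of $\varphi(n_1),\varphi^2(n_1),\ldots$ lie outside
$E\cup\{n_1\}$. If the morphism were not injective, Lemmas~\ref{start} and~\ref{step}
would give an infinite sequence of configurations of strictly decreasing size.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Only the input shortcut depends on $n_1$. Let $Y_1,\ldots,Y_k$ be quaternions
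representing the other $X_a$, and let $A$ and $B$ represent $\alpha_{s_{13}}^{-1}$ and
$m_{13}\alpha_{s_{17}}$. The input shortcut is then represented by $At_{13}^{n_1}B$.
By Lemma~\ref{start}, these $k+1$ quaternions are distinct even up to real scalars.

If $n_1\notin\mathcal H$, then Lemma~\ref{sound} shows that distinct words give
distinct rotations. They therefore also give distinct quaternions and distinct
matrices in $\SU(2)$.

If $n_1\in\mathcal H$, take $U,V$ from Lemma~\ref{complete}. Their quaternion products
differ by a real scalar and so commute. The words $UV$ and $VU$ have different first
letters, but they have equal products as quaternions, as rotations and in $\SU(2)$.

Thus, for $n_1$ outside the finite set $E$, each of the three sets is free exactly
when $n_1\notin\mathcal H$. The result follows from Theorem~\ref{conway}.
\end{proof}

The entries of the matrices in $\SU(2)$ also lie in a fixed number field. It is
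obtained from $K$ by adjoining the square roots of $-1$, $13$, $N(AB)$ and the
$N(Y_j)$.

\section{Compact groups and injectivity}

\begin{theorem}\label{compact}
Let $\mathbf G$ be a compact subgroup of $\mathrm U(d)$, defined by polynomial
equations with real algebraic coefficients in the real and imaginary parts of the
entries. Freeness is decidable for finite sets of matrices in $\mathbf G$ with
algebraic entries if and only if the identity component of $\mathbf G$ is abelian.
\end{theorem}

\begin{proof}
Suppose that the identity component is abelian, and let $r$ be its index. Then
$g^rh^r=h^rg^r$ for all $g,h\in\mathbf G$, so no set with two or more elements is
free. A single unitary matrix forms a free set exactly when one of its eigenvalues is
not a root of unity, and this is decidable.

Otherwise the identity component has a root, and the associated root subgroup gives a
nontrivial continuous homomorphism $\psi:\SU(2)\to\mathbf G$. Like every
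finite-dimensional representation of $\SU(2)$, it is polynomial in the four real
coordinates. The existence of a nontrivial polynomial homomorphism of bounded degree
into $\mathbf G$ is a first-order statement over $\R$ with algebraic parameters. By
Tarski's transfer principle, we may take $\psi$ to have algebraic coefficients. Its
kernel is contained in $\{\pm1\}$.

Apply $\psi$ to the matrices of Theorem~\ref{main}. Products which give distinct
rotations remain distinct, and relations are preserved. The image is therefore free
exactly when $n_1\notin\mathcal H$.
\end{proof}

To pass from matrices to probabilities we use linear independence of algebraic
numbers, in the spirit of the use of radicals in \cite{BH}.

\begin{theorem}\label{qfa}
Injectivity and ambiguity are undecidable for $2$-state QFA with algebraic entries,
even when the alphabet, the projection, the initial vector and all unitary matrices but
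one are fixed.
\end{theorem}

\begin{proof}
We use the Bloch sphere. A unit vector $\mathbf p\in\R^3$ defines the rank-one
projection $P_{\mathbf p}=\frac12(I+p_1\sigma_1+p_2\sigma_2+p_3\sigma_3)$, where the
$\sigma_j$ are the Pauli matrices. If $u$ is a unit vector in the image of
$P_{\mathbf q}$, and $X\in\SU(2)$ induces the rotation $M$, then
\[
\|P_{\mathbf p}Xu\|^2=\tfrac12\left(1+\mathbf p^TM\mathbf q\right).
\]
Choose a real algebraic number $\theta$ of degree at least $9$ over $K$. Let
$\mathbf p$ and $\mathbf q$ be unit vectors proportional to $(1,\theta^3,\theta^6)$
and $(1,\theta,\theta^2)$, and choose $u$ with algebraic entries. The nine products
$p_iq_j$ are linearly independent over $K$. The probability above therefore determines
$M$ whenever $M\in\SO(3,K)$.

Use $P_{\mathbf p}$, $u$ and the unitary matrices of Theorem~\ref{main}. By
Lemmas~\ref{complete} and~\ref{sound}, this QFA is injective exactly when
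$n_1\notin\mathcal H$.

For ambiguity, multiply the matrix of the input shortcut by the scalar $\sqrt{-1}$.
This changes no probability. If $n_1\notin\mathcal H$, the automaton is injective and
hence unambiguous. If $n_1\in\mathcal H$, the two words of Lemma~\ref{complete} give
matrices which differ by the factor $\pm\sqrt{-1}$. These matrices are distinct and
give the same probability.
\end{proof}

A QFA with one state has a constant acceptance probability, so the number of states in
Theorem~\ref{qfa} is optimal.

\section{Conclusion}

Freeness is undecidable already in $\SU(2)$ and $\SO(3)$, the smallest nonabelian
compact connected Lie groups. In particular, for a set of single-qubit gates which
satisfies a relation, the length of the shortest relation admits no computable bound
in terms of the gates.

The extension $K$ of $\Q$ is essential to our argument. It provides room for a
geodesic to leave the rational subtree, and the point where it leaves can still be
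recognized after any rational rotation has been applied. Over $\Q$ the rational subtree
is the whole tree, and this information is lost. Our construction also uses a very
large number of generators. We therefore end with two questions.

\begin{open}
Is freeness decidable for finite sets of quaternions with rational coefficients?
\end{open}

\begin{open}
Is freeness decidable for two matrices in $\SU(2)$ with algebraic entries?
\end{open}

\begin{thebibliography}{99}

\bibitem{BH}
P.~C. Bell, M.~Hirvensalo, On injectivity of quantum finite automata, Journal of
Computer and System Sciences 122 (2021) 19--33.

\bibitem{BP}
P.~C. Bell, I.~Potapov, Reachability problems in quaternion matrix and rotation
semigroups, Information and Computation 206 (2008) 1353--1361.

\bibitem{CHK}
J.~Cassaigne, T.~Harju, J.~Karhum\"aki, On the undecidability of freeness of matrix
semigroups, International Journal of Algebra and Computation 9 (1999) 295--305.

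\bibitem{CN}
J.~Cassaigne, F.~Nicolas, On the decidability of semigroup freeness, RAIRO
Theoretical Informatics and Applications 46 (2012) 355--399.

\bibitem{Co}
J.~H. Conway, FRACTRAN: a simple universal programming language for arithmetic, in:
Open Problems in Communication and Computation, Springer, 1987, pp. 4--26.

\bibitem{KBS}
D.~A. Klarner, J.-C. Birget, W.~Satterfield, On the undecidability of the freeness of
integer matrix semigroups, International Journal of Algebra and Computation 1 (1991)
223--226.

\bibitem{LS}
M.~Lohrey, B.~Steinberg, Submonoids and rational subsets of groups with infinitely
many ends, Journal of Algebra 324 (2010) 970--983.

\bibitem{LPS}
A.~Lubotzky, R.~Phillips, P.~Sarnak, Ramanujan graphs, Combinatorica 8 (1988)
261--277.

\bibitem{MC}
C.~Moore, J.~P. Crutchfield, Quantum automata and quantum grammars, Theoretical
Computer Science 237 (2000) 275--306.

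\bibitem{Mo}
S.~Mozes, Actions of Cartan subgroups, Israel Journal of Mathematics 90 (1995)
253--294.

\bibitem{QSDL}
T.~Quartz, I.~O. Shevchenko, H.~De~Sterck, J.~Liu, Mortality is undecidable for
$2\times2$ integer matrices, arXiv:2611.06562 (2026).

\bibitem{Se}
J.-P. Serre, Trees, Springer, 1980.

\bibitem{Sw}
S.~\'Swierczkowski, A class of free rotation groups, Indagationes Mathematicae 5
(1994) 221--226.

\bibitem{YZ}
J.~Yang, X.~Zhang, Undecidability of free generation by two integral matrices,
arXiv:2612.10525 (2026).

\end{thebibliography}

\end{document}
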